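\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Od}{\mathrm{Od}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Recovering $l$-adic representations from Schur functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

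\begin{abstract}
Rajan showed that an absolutely irreducible $l$-adic representation with
connected algebraic envelope is determined, up to a twist of finite order,
by the Frobenius traces of a tensor or symmetric power on a set of places
of positive upper density. We prove that in large dimension $n$ the same
holds for every Schur functor with at most $n^{1-\eps}$ rows, however long
the rows are. There are exactly two exceptions: $\Lambda^2$ and
$\Lambda^2\Lambda^2$ do not distinguish the two half-spin representations.
The exponent $1-\eps$ cannot be replaced by $1$. We also give explicit
criteria for arbitrary polynomial functors and for reducible $l$-adic
representations.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $K$ with absolute Galois group $G_K$, a prime $l$
different from the characteristic of $K$, and a finite extension $F$ of
$\Q_l$. Consider two continuous semisimple representations
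\[ \rho_1,\rho_2:G_K\to GL_n(F), \]
unramified outside a finite set $S$ of places. To a rational representation
$R$ of $GL_n$ we attach the set of finite places
\[ T=\{v\notin S\mid \Tr R(\rho_1(\sigma_v))=\Tr R(\rho_2(\sigma_v))\}, \]
where $\sigma_v$ is a Frobenius element. Call $\rho_1$ \emph{strongly
irreducible} if it is absolutely irreducible on every open subgroup. We
study the following form of a question of Rajan \cite{Ra2}.

\begin{question}
Suppose that $T$ is large and $\rho_1$ is strongly irreducible. For which
$R$ must $\rho_2$ be a twist of $\rho_1$ by a character?
\end{question}

When $R$ is the identity this is a strong multiplicity one problem, solved
in \cite{Ra1}. Ramakrishnan \cite{DR} treated the squares of the Hecke
eigenvalues of modular forms. Rajan \cite[Theorem 5.4]{Ra2} obtained a
positive answer for all tensor and symmetric powers, and Patankar and Rajan
\cite{PR} allowed the exponent to vary with the place. The adjoint and Asai
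representations are handled in \cite{Ra2} through the unique factorization
theorem of \cite{Ra3}. For general $R$, \cite[Theorem 4.1]{Ra2} relates
$\rho_2$ to $\rho_1$ by an algebraic homomorphism which is not determined,
and the case of exterior powers is raised there as a problem. On the level
of weights, that case asks one to recover $n$ numbers from their sums $k$
at a time. For $k=2$ this is always possible exactly when $n$ is not a
power of $2$ \cite{SS}. For fixed $k\geq3$ it is possible for all but
finitely many $n$ \cite{GFS}.

Our main result, Theorem \ref{main}, answers the question for all Schur
functors $R=S_\lambda$ such that $\lambda$ has at most $n^{1-\eps}$ rows,
once $n\geq n_0(\eps)$. The density hypothesis is that of \cite{Ra2}, so
positive upper density suffices when the envelope of $\rho_1$ is connected.
The representation $\rho_2$ is not assumed irreducible. We show that it is
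a twist of $\rho_1$ by a character of finite order, unless $\lambda$ is
$(1,1)$ or $(2,1,1)$ and $\rho_1,\rho_2$ come from the two half-spin
representations of a group of type $D_m$. These exceptions do occur, and
the statement is false with $n/2$ rows.

Theorem \ref{general} treats an arbitrary polynomial representation $R$
whose constituents have at most $k$ rows, and its bounds are explicit. In
the range
\[ k\leq n\cdot 2^{-8\sqrt{\log_2 n}-13} \]
it shows that Rajan's algebraic homomorphism can only be a diagram
automorphism of some factors of type $D_m$. If the simple factors of the
envelope have bounded rank, it recovers $\rho_1$ for $k$ up to a constant
multiple of $n$. It also covers reducible $\rho_1$, and gives a criterion
valid in every dimension which includes tensor and symmetric powers. We do
not obtain a classification for all $n$ and all $\lambda$, and we have not
computed $n_0(\eps)$.

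As in \cite{Ra2}, strong multiplicity one reduces the question to one about
two representations $V,W$ of a connected reductive group. Following
Selfridge and Straus \cite{SS}, we compare the power sums of their weights.
A positivity estimate, uniform in the lengths of the rows, shows that these
agree up to degree about $\log_2(n/k)$. Casimir operators of degree
$O(\sqrt{\log n})$ then determine the highest weight, apart from one sign
in each factor of type $D_m$. To find that sign we expand the logarithm of
the Schur function along a line on which both characters have product
formulas. We end with applications to modular forms and abelian varieties.

\section{Preliminaries}

\begin{notation}
Let $H_i$ be the algebraic envelope of $\rho_i$, that is, the Zariski
closure of its image, and let $H_i^0$ be its identity component.

A polynomial representation $R$ of $GL_n$ is a direct sum of Schur functors
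$S_\lambda$. We always assume that some $\lambda\neq0$ occurs. We say that
$R$ \emph{has at most $k$ rows} if each $\lambda$ which occurs has at most
$k$ non-zero parts. In $n$ variables, $s_\lambda$ is the Schur polynomial
and $p_r$ the $r$-th power sum. We put
\[ \bar s_\lambda=s_\lambda/s_\lambda(1,\dots,1),\qquad \bar p_r=p_r/n . \]
A partition or a permutation as a subscript of $p$ or $\bar p$ denotes the
product over its parts or cycle lengths. The number of parts of a partition
$\alpha$ is $\ell(\alpha)$, and the number of cycles of a permutation
$\tau$ is $\#\tau$.

Throughout, $G$ is a connected complex reductive group with Lie algebra
$\fg$, and $V,W$ are rational representations of $G$ of dimension $n$. We
write $V_\mu$ for the irreducible representation of highest weight $\mu$,
and $\delta$ for half the sum of the positive roots. An \emph{invariant
polynomial} is a polynomial on the real span of the weights which is fixed
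by the Weyl group. On classical factors we use the usual coordinates. The
\emph{flip} of a factor of type $D_m$ is the diagram automorphism changing
the sign of the last coordinate. We call $(V,W)$ a \emph{half-spin pair} if
$\fg=\so_{2m}\oplus\fg'$, where $\so_{2m}$ acts on $V$ and $W$ by its two
half-spin representations and $\fg'$ acts on both by the same character.
Then $n=2^{m-1}$.
\end{notation}

We need the Taylor expansion of $\bar s_\lambda$ at the identity. A word
$t_1,\dots,t_a$ of transpositions in the symmetric group $\mathfrak S_r$ is
\emph{monotone} if the larger entries of the $t_i$ weakly increase. A
\emph{configuration} of degree $r$ is a monotone word, of any length
$a\geq0$, together with $\tau,\tau'\in\mathfrak S_r$. It determines
$\sigma\in\mathfrak S_r$ by
\[ t_1\cdots t_a\,\sigma=\tau\tau'. \]
It is \emph{transitive} if the $t_i$, $\tau$ and $\tau'$ generate a
transitive group. Let $N_\lambda(\tau,\tau')$ be the number of maps from
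$\{1,\dots,r\}$ to the boxes of $\lambda$ which send each cycle of $\tau$
into one column and each cycle of $\tau'$ into one row.

The next lemma combines known formulas. The passage to the logarithm is the
one used for the Harish-Chandra--Itzykson--Zuber integral in \cite{GGN}.

\begin{lemma}\label{expansion}
For $1\leq r\leq n$, the part of degree $r$ of
$\bar s_\lambda(1+x_1,\dots,1+x_n)$ is
\begin{equation}\label{conf}
\frac1{r!}\sum(-1)^a n^{-r-a}\sgn(\tau)N_\lambda(\tau,\tau')\,p_\sigma(x),
\end{equation}
summed over the configurations of degree $r$. The part of degree $r$ of its
logarithm is the same sum over the transitive configurations.
\end{lemma}

\begin{proof}
Let $N=|\lambda|$ and let $\chi^\lambda$ be the corresponding character of
$\mathfrak S_N$. For $\sigma\in\mathfrak S_r$ put
\[ \Ch(\sigma)=N(N-1)\cdots(N-r+1)\,\chi^\lambda(\sigma)/\chi^\lambda(1), \]
interpreted as $0$ if $r>N$. The binomial and dimension formulas of
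\cite[Theorems 5.1 and 8.1]{OO} say that if
$\Ch=\sum_{|\alpha|=r}s^*_\alpha(\lambda)\chi^\alpha$, then the part of
degree $r$ is
\[ \sum_{|\alpha|=r}
\frac{s^*_\alpha(\lambda)\,s_\alpha(x)}{\prod_{(i,j)\in\alpha}(n+j-i)}. \]
The denominator is the scalar by which the central element
$\Omega=\prod_{j\leq r}\bigl(n+\sum_{i<j}(i\,j)\bigr)$ acts in the
representation $\alpha$. By Frobenius' formula the sum therefore equals
\begin{equation}\label{omega}
\frac1{r!}\sum_{\sigma\in\mathfrak S_r}\Ch(\Omega^{-1}\sigma)\,p_\sigma(x).
\end{equation}
Expanding each factor in a geometric series gives the absolutely convergent
sum $\Omega^{-1}=\sum(-1)^an^{-r-a}t_1\cdots t_a$ over monotone words. The
Stanley--F\'eray formula, in the form given in \cite{FS}, states that
\[ \Ch(\sigma)=\sum_{\tau\tau'=\sigma}\sgn(\tau)N_\lambda(\tau,\tau'). \]
It also holds for $r>N$, because the contributions of a map identifying $i$
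and $j$ cancel under $(\tau,\tau')\mapsto(\tau\,(i\,j),(i\,j)\,\tau')$.
This proves \eqref{conf}.

A configuration splits into transitive configurations on its orbits, and is
determined by them, since monotone words on disjoint sets have a unique
monotone shuffle. The summand in \eqref{conf} is multiplicative over the
orbits. The last assertion is now the exponential formula.
\end{proof}

\begin{lemma}\label{bounds}
Let $\lambda\neq0$ have at most $k$ rows. Put $N=|\lambda|$,
$\xi_i=\lambda_i/n$, $u=k/n$ and $w=\max(\xi_1,u)$.

{\rm i)} Let $\beta_r/r$ be the coefficient of $p_r$ in
$\bar s_\lambda(1+x)$. Then $\beta_1=\sum\xi_i$, and if $r^2u\leq1/4$,
\[ \beta_r\geq\frac12\sum_{\xi_i\geq2r^2u}\xi_i^r
-2(3r^2u)^{r-1}\sum_{\xi_i<2r^2u}\xi_i . \]

{\rm ii)} Let $N\gamma_\alpha$ be the coefficient of $\bar p_\alpha$ in
$\log\bar s_\lambda(1+x)$. If $|\alpha|=r$ and $r^2w\leq1$, then
$|\gamma_\alpha|\leq2\,r!\,w^{r-\ell(\alpha)}$.
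\end{lemma}

\begin{proof}
i) By \eqref{omega}, all $r$-cycles contribute equally. So $\beta_r$ is the
sum of $(-1)^an^{-r-a}\sgn(\tau)N_\lambda(\tau,\tau')$ over the
configurations in which $\sigma$ is a fixed $r$-cycle. Here the word and
$\tau$ determine $\tau'$, and $\#\tau'\leq1+a+r-\#\tau$.

Assign to each cycle of $\tau$ a cycle of $\tau'$ which meets it, and
suppose that the cycle $c$ of $\tau'$ is used $e_c$ times. Choosing first
the rows and then the columns, and applying H\"older's inequality, we get
\[ N_\lambda(\tau,\tau')\leq\prod_c\sum_{i=1}^k\lambda_i^{e_c}
\leq k^{\#\tau'-1}\sum_i\lambda_i^{\#\tau}
\leq k^{a+r-\#\tau}\sum_i\lambda_i^{\#\tau}. \]
The term with $a=0$ and $\tau=1$ attains this bound and contributes
$\sum\xi_i^r$. Summing the bound over all other words and $\tau$ gives
\[ \beta_r\geq\sum_i\Bigl(2\xi_i^r-\prod_{j=0}^{r-1}
\frac{\xi_i+ju}{1-ju}\Bigr). \]
The product of the denominators is at least $7/8$. If $\xi_i\geq2r^2u$, the
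whole product is at most $\frac87e^{1/4}\xi_i^r\leq\frac32\xi_i^r$.
Otherwise it is at most $2\xi_i(3r^2u)^{r-1}$.

ii) For a transitive configuration with $\sigma$ of type $\alpha$, the
Riemann--Hurwitz formula gives
\[ a+(r-\#\tau)+(r-\#\tau')+(r-\ell(\alpha))\geq2r-2. \]
Choosing the image of $1$ and then the remaining rows and columns, we find
\[ N_\lambda(\tau,\tau')\leq N(nw)^{\#\tau+\#\tau'-2}
\leq N(nw)^{a+r-\ell(\alpha)}. \]
At most $(r!)^2\binom r2^a$ configurations have a word of length $a$. Hence
$|\gamma_\alpha|\leq r!\,w^{r-\ell(\alpha)}\sum_a\bigl(\binom r2w\bigr)^a$,
and the last sum is at most $2$.
\end{proof}

\section{Strong multiplicity one}

Let $c_i$ be the number of connected components of $R(H_i)$, and let
$ud(T)$ be the upper density of $T$. We use the hypothesis called {\bf DH2}
in \cite{Ra2}:
\[ {\bf DH}:\qquad ud(T)>\min(1-1/c_1,\,1-1/c_2). \]
If $H_1$ is connected, it only asks that $ud(T)$ be positive. The
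arithmetic input is the following theorem of Rajan; see \cite{Ra1} and
\cite[Theorem 3.1 and Lemma 4.2]{Ra2}.

\begin{theorem}\label{smo}
{\rm i)} Under {\bf DH}, the representations $R\circ\rho_1$ and
$R\circ\rho_2$ are isomorphic on an open subgroup of $G_K$.

{\rm ii)} If $\rho_1$ is strongly irreducible and is isomorphic to $\rho_2$
on an open subgroup, then $\rho_2\simeq\rho_1\otimes\chi$ for a character
$\chi:G_K\to F^*$ of finite order.
\end{theorem}

Fix an isomorphism $\bar F\simeq\C$. Let $G$ be the identity component of
the envelope of $\rho_1\times\rho_2$. It is reductive, and the two
projections are representations $V,W$ with images $H_1^0,H_2^0$. We call
$(V,W)$ the \emph{pair attached to} $(\rho_1,\rho_2)$. By Theorem
\ref{smo}, {\bf DH} implies $R(V)\simeq R(W)$. Further, $V$ is irreducible
exactly when $\rho_1$ is strongly irreducible, and $V\simeq W$ exactly when
$\rho_1$ and $\rho_2$ are isomorphic on an open subgroup.

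\section{Recovering representations}

Let $S(d,r)$ denote the Stirling numbers of the second kind, so that
$(e^x-1)^r=r!\sum_dS(d,r)x^d/d!$. For $d\leq n$ and an $n\times n$ matrix
$X$, the term of degree $d$ in $\Tr S_\lambda(e^X)/\dim S_\lambda$ is
\begin{equation}\label{leading}
\frac{\kappa_d(\lambda)}{d!}\Tr X^d+
\bigl(\text{a polynomial in }\Tr X,\dots,\Tr X^{d-1}\bigr),
\end{equation}
where
\begin{equation}\label{kappa}
\kappa_d(\lambda)=\sum_{r=1}^d(r-1)!\,S(d,r)\,\beta_r .
\end{equation}
For an invariant polynomial $f$, put
$\langle f,V\rangle=\sum f(\mu+\delta)\dim V_\mu$, summed over the
irreducible constituents of $V$ with their multiplicities.

\begin{lemma}\label{moments}
Suppose that $R$ has at most $k$ rows, $R(V)\simeq R(W)$ and
$n\geq2^{D+5}k$. Then $\Tr_VX^d=\Tr_WX^d$ for all $X\in\fg$ and $d\leq D$,
and $\langle f,V\rangle=\langle f,W\rangle$ for all invariant polynomials
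$f$ of degree at most $D$.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$ occur in $R$ and let $1\leq d\leq D$. Then
$u\leq2^{-d-5}$, so Lemma \ref{bounds} i) applies for all $r\leq d$. As
$(r-1)!\,S(d,r)\leq r^{d-1}$, it gives
\[ \frac{\kappa_d(\lambda)}{\beta_1}\geq
1-2\sum_{r=2}^d\Bigl(\frac r{2^{r-1}}\Bigr)^{d-1}
\Bigl(\frac{3r^2}{64}\Bigr)^{r-1}
\geq1-2\sum_{r\geq2}\Bigl(\frac{3r^3}{2^{r+5}}\Bigr)^{r-1}. \]
Since $r^3\leq2^{r+2}$, the last sum is at most
$\frac3{16}+\sum_{r\geq3}(\frac38)^{r-1}<\frac12$. Thus
$\kappa_d(\lambda)>0$. The coefficient of $\Tr X^d$ in $\Tr R(e^X)$ is
therefore positive, and the first assertion follows from \eqref{leading} by
induction on $d$.

The powers $X^d$ with $d\leq D$ span the elements of degree at most $D$ in
the enveloping algebra of $\fg$. By Harish-Chandra's isomorphism, one of
these elements acts on each $V_\mu$ by $f(\mu+\delta)$. Taking its trace
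gives the second assertion.
\end{proof}

The next lemma shows that invariants of small degree nearly determine a
highest weight. Put
\[ d_n=4\sqrt{\log_2n}+4. \]

\begin{lemma}\label{separate}
Suppose that $d_n\geq30$ and that $V_\mu,V_\nu$ have dimension at most $n$.
If $f(\mu+\delta)=f(\nu+\delta)$ for all invariant polynomials $f$ of
degree at most $d_n$, then $\nu$ is obtained from $\mu$ by flips in factors
of type $D_m$ with $m>d_n$.
\end{lemma}

\begin{proof}
Linear invariants determine the action of the centre of $\fg$, so we may
assume that $\fg$ is simple. In the exceptional types the invariants are
generated in degrees at most $30$, and so $\mu=\nu$.

For the classical types we use the following fact. Let $Y,Y'$ be finite
multisets of real numbers, each a union of at most $q$ arithmetic
progressions of difference $1$. If their power sums agree in degrees
$0,\dots,2q-1$, then $Y=Y'$. Indeed, for any polynomial $g$ the sum
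$\sum_{y\in Y}(g(y+1)-g(y))$ telescopes to $\sum g(b_i)-\sum g(a_i)$, with
one pair $a_i,b_i$ for each progression, and likewise for $Y'$. So the
multisets $\{b_i\}\cup\{a_i'\}$ and $\{a_i\}\cup\{b_i'\}$, which have at
most $2q$ elements, have the same power sums up to degree $2q$. They are
therefore equal, and then all power sums of $Y$ and $Y'$ agree.

In type $A$, let $q$ be the number of distinct coordinates of $\mu$. The
coordinates of $\mu+\delta$ form $q$ progressions. Choosing one index for
each value gives a subalgebra of type $A_{q-1}$ for which the highest
weight vector has regular weight. By Weyl's dimension formula, a module of
regular highest weight has dimension at least $2^p$, where $p$ is the
number of positive roots. So $n\geq2^{q(q-1)/2}$ and $2q\leq d_n$. The same
holds for $\nu$, and the fact above gives $\mu=\nu$.

In types $B$, $C$, $D$, let $q$ be the number of distinct values $|\mu_i|$.
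The coordinates of $\mu+\delta$ and their negatives form $2q$ progressions.
The highest weight vector has regular weight for a subalgebra of type
$B_{q-1}$, $C_{q-1}$, $D_q$ respectively. So $n\geq2^{(q-1)^2}$ and
$4q\leq d_n$, and likewise for $\nu$. Hence $\mu+\delta$ and $\nu+\delta$
have the same coordinates up to sign. This gives $\mu=\nu$, apart from a
possible flip in type $D_m$. If $m\leq d_n$, a non-trivial flip is detected
by the product of the coordinates.
\end{proof}

\begin{proposition}\label{algebraic}
Suppose that $R$ has at most $k$ rows, $R(V)\simeq R(W)$, and $V$ has $b$
isotypic components.

{\rm a)} Let $h\geq2$ bound the Coxeter numbers of the simple factors of
$\fg$ which act non-trivially on $V$. If $n\geq2^{2bh+5}k$, then
$V\simeq W$.

{\rm b)} If $n\geq2^{2bd_n+5}k$, the irreducible constituents of $V$ and
$W$ can be matched so that corresponding highest weights differ only by
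flips in factors of type $D_m$ with $m>d_n$. If $V$ is irreducible, the
highest weights differ only in factors with $2^{m+5}k>n$.
\end{proposition}

\begin{proof}
Put $d=h$ in a) and $d=d_n$ in b). Choose a basis $(f_i)$ of the real
invariant polynomials of degree at most $d$, and let
\[ Q_\mu=\sum_i\bigl(f_i-f_i(\mu+\delta)\bigr)^2 . \]
Call $\mu$ and $\nu$ equivalent if $Q_\mu(\nu+\delta)=0$. Let $Q$ be the
product of the $Q_\mu$ over representatives of the classes occurring in
$V$. It is non-negative, has degree at most $2bd$, and satisfies
$\langle Q,V\rangle=0$. By Lemma \ref{moments}, $\langle Q,W\rangle=0$.
Thus every constituent of $W$ lies in one of these classes. Omitting one
factor from $Q$, we see that each class has the same total dimension in $V$
and in $W$.

In a), each of these classes is a single weight. Indeed the invariants of a
simple Lie algebra are generated in degrees at most its Coxeter number, and
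on the remaining simple factors the quadratic invariant detects the trivial
representation. In b), the hypothesis gives $\log_2n>8\sqrt{\log_2n}$, so
$d_n>30$ and Lemma \ref{separate} applies. Flips preserve dimensions, which
yields the matching. For the last assertion, apply Lemma \ref{moments} to
the product of the $m$ coordinates of the factor.
\end{proof}

If both representations are irreducible, there is also a simple criterion
which does not need $n$ to be large.

\begin{proposition}\label{alln}
Let $R$ be polynomial, and suppose that one of its constituents of largest
degree has at most $k$ rows, where $k<n$. Let $V,W$ be irreducible. Assume
that the largest eigenvalue on $V$ of each fundamental coweight of
$[\fg,\fg]$ has multiplicity at least $k$. Then $R(V)\simeq R(W)$ implies
$V\simeq W$.
\end{proposition}

\begin{proof}
On $\mathfrak{gl}_n$, the trace of $R$ is a positive multiple of the usual
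trace. So the centre of $\fg$ acts on $V$ and $W$ by the same character,
and we may assume $\fg$ semisimple. Write $V=V_\mu$ and $W=V_\nu$. On
$\mathfrak{sl}_n$, the trace form of $R$ is a positive multiple of the
usual one. Hence the Casimir eigenvalues agree:
$|\mu+\delta|=|\nu+\delta|$.

Let $N$ be the largest degree in $R$ and $\varpi$ a fundamental coweight.
By hypothesis $N\mu(\varpi)$ is an eigenvalue of $\varpi$ on $R(V)$, while
its eigenvalues on $R(W)$ are at most $N\nu(\varpi)$. So $\nu-\mu$ is a
non-negative combination of simple roots. Since
$(\nu-\mu,\nu+\mu+2\delta)=0$, it is zero.
\end{proof}

The multiplicity condition holds, for instance, when two Dynkin labels of
$V$ are at least $k-1$. For $k=1$ it is empty, and this case includes the
tensor and symmetric powers. Applying the two propositions to the pair
attached to $(\rho_1,\rho_2)$, and using Theorem \ref{smo}, we obtain:

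\begin{theorem}\label{general}
Let $R$ be a polynomial representation of $GL_n$, and assume {\bf DH}. Let
$b$ be the number of isotypic components of $\bar F^n$ under $H_1^0$.
Suppose that one of the following holds.

{\rm a)} $R$ has at most $2^{-2bh-5}n$ rows, where $h\geq2$ bounds the
Coxeter numbers of the simple factors of $H_1^0$.

{\rm b)} $R$ has at most $2^{-2bd_n-5}n$ rows, and $H_1^0$ has no simple
factor of type $D_m$ with $m>d_n$.

{\rm c)} $R$ and the pair attached to $(\rho_1,\rho_2)$ satisfy the
assumptions of Proposition \ref{alln}.

Then $\rho_1$ and $\rho_2$ are isomorphic on an open subgroup. If $\rho_1$
is strongly irreducible, they differ by a character of finite order.

If the condition on factors of type $D_m$ is dropped from {\rm b)}, the
constituents of the attached pair still agree up to flips in those factors.
In particular, if $\rho_1$ is strongly irreducible then so is $\rho_2$.
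\end{theorem}

\section{Schur functors and half-spin representations}

We now take $R=S_\lambda$ and decide which flips can occur.

\subsection{Half-spin representations}
The coincidence for $\lambda=(1,1)$ below is classical. It is the example
of even and odd subset sums in the problem studied in \cite{SS}.

\begin{proposition}\label{spin}
Let $(V,W)$ be a half-spin pair, and let $\lambda\neq0$ have at most $n/16$
rows. Then $S_\lambda V\simeq S_\lambda W$ if and only if $\lambda=(1,1)$
or $\lambda=(2,1,1)$.
\end{proposition}

\begin{proof}
Let $\Ev_m$ and $\Od_m$ be the sums of the squarefree monomials in
$x_1,\dots,x_m$ of even and of odd degree. Up to a common monomial factor
these are the characters of $V$ and $W$, in some order. Square brackets
will denote substitution of the monomials into a symmetric function. We
must decide when
\begin{equation}\label{evod}
s_\lambda[\Ev_m]=s_\lambda[\Od_m].
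\end{equation}
We have $\Ev_m^2-\Od_m^2=\prod(1-x_i^2)=p_2[\Ev_m]-p_2[\Od_m]$, which gives
\eqref{evod} for $(1,1)$. It follows for $(2,1,1)$, because
$S_{(2,1,1)}=\Lambda^2\Lambda^2$.

Conversely, assume \eqref{evod} and put $k=\ell(\lambda)$. Write $\Ev,\Od$
for the sums in $m-1$ variables, so that $\Ev_m=\Ev+x_m\Od$ and
$\Od_m=\Od+x_m\Ev$. The coefficients of $1$ and $x_m$ in \eqref{evod} give
\[ s_\lambda[\Ev]=s_\lambda[\Od],\qquad
s_{\lambda/(1)}[\Ev]\cdot\Od=s_{\lambda/(1)}[\Od]\cdot\Ev . \]
Give $x_i$ a real degree $h_i>0$. Let $e_1\leq e_2\leq\cdots$ and
$o_1\leq o_2\leq\cdots$ be the degrees of the monomials of $\Ev$ and $\Od$.
The lowest degree in $s_\lambda[\Ev]$ is $\sum\lambda_ie_i$. The lowest
degree in $s_{\lambda/(1)}[\Ev]$ is $\sum\lambda_ie_i-e_k$, obtained by
removing a box from the last row. The same holds for $\Od$. Hence for every
choice of the $h_i$,
\begin{equation}\label{kth}
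e_k-o_k=o_1-e_1=\min_ih_i .
\end{equation}
This excludes $k=1$.

Suppose that $k\geq4$. Choose $j\geq0$ such that
$q=\lfloor(k-1)/2^j\rfloor$ lies in $\{3,4,5\}$. Since $k\leq2^{m-5}$, we
have $j+5\leq m-1$. Take $h_1=2^{-j-1}$. Give $j$ further variables the
degrees $2^{-1},\dots,2^{-j}$, give four more the degrees $1,2,4,8$ or else
$3,5,7,9$, and give the rest degree $100$.

List the subsets of $\{2,\dots,m-1\}$ by increasing total degree, and let
$I$ be the $k$-th. Then $e_k-o_k$ is $h_1$ if $|I|$ is odd, and $-h_1$ if
$|I|$ is even. The part of $I$ among the $j$ small variables is the same
for both choices. Its part among the four middle variables is the
$(q+1)$-th subset of these. For $q=3,4,5$ that subset has the degrees
\[ \{1,2\},\ \{4\},\ \{1,4\}\qquad\text{or}\qquad\{7\},\ \{3,5\},\ \{9\}, \]
according to the choice. So $|I|$ is even for one of the two choices,
contradicting \eqref{kth}.

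Thus $k$ is $2$ or $3$. Put $x_i=0$ for $i>4$ in \eqref{evod}, and take the
terms of lowest total degree. This gives an isomorphism of $GL_4$-modules
\[ S_{(\lambda_2,\lambda_3)}(\Lambda^2\C^4)\simeq S_\lambda(\C^4). \]
So $\lambda_1=\lambda_2+\lambda_3$, and $S_{(\lambda_2,\lambda_3)}(\C^6)$
is irreducible under $SO_6$. If $\lambda_2\geq2$, a horizontal strip of two
boxes can be removed from $(\lambda_2,\lambda_3)$, and Littlewood's
restriction rule \cite[\S25.3]{FH} gives a second constituent. Hence
$\lambda_2=1$, and $\lambda$ is $(1,1)$ or $(2,1,1)$.
\end{proof}

\subsection{Other representations of type $D_m$}
Let $\mu$ be a dominant weight of $\so_{2m}$ with $\mu_m>0$, and let $\mu'$
be its flip. Put
\[ a=\mu+\delta,\qquad a^0=(m-\tfrac12,\dots,\tfrac32,\tfrac12). \]
Then $a-a^0$ is dominant with non-negative coordinates, and it vanishes
exactly when $V_\mu$ is a half-spin representation. Let $X_0$ be the
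element of the Cartan subalgebra with coordinates $a^0$. With
$\varphi(x)=\sinh(x/2)/(x/2)$, define
\begin{gather*}
C(t)=\prod_{j=1}^m\cosh\frac{a_jt}2,\qquad
\pi(t)=\prod_{j=1}^m\tanh\frac{a_jt}2,\\
E(t)=\prod_{i<j}\prod_{\pm}
\frac{\varphi((a_i\pm a_j)t)}{\varphi((a^0_i\pm a^0_j)t)},\qquad
A(t)=C(t)E(t).
\end{gather*}

\begin{lemma}\label{line}
The characters of $V_\mu$ and $V_{\mu'}$ at $\exp(tX_0)$, divided by the
dimension, are $A(t)(1+\pi(t))$ and $A(t)(1-\pi(t))$.
\end{lemma}

\begin{proof}
By Weyl's formula the two characters are
\[ \frac{\det(\cosh a^0_ia_jt)\pm\det(\sinh a^0_ia_jt)}
{\det(\cosh a^0_i\delta_jt)}. \]
Both $\cosh((i-\frac12)x)/\cosh(x/2)$ and $\sinh((i-\frac12)x)/\sinh(x/2)$
are polynomials in $\cosh x$ of degree $i-1$ with leading coefficient
$2^{i-1}$. So the numerator is a constant multiple of
\[ C(t)(1\pm\pi(t))\prod_{i<j}(\cosh a_it-\cosh a_jt). \]
For $a=a^0$, the mean of the two characters is $2^{m-1}C(t)$. The
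denominator is therefore a constant multiple of
$\prod_{i<j}(\cosh a^0_it-\cosh a^0_jt)$. Now factor each difference of
hyperbolic cosines, and fix the constant at $t=0$.
\end{proof}

\begin{proposition}\label{typeD}
For every $\eps>0$ there is $n_0$ with the following property. Let
$n\geq n_0$, let $\lambda\neq0$ have at most $n^{1-\eps}$ rows, and let $V$
be irreducible. If $S_\lambda V\simeq S_\lambda W$, then $V\simeq W$ or
$(V,W)$ is a half-spin pair.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. We
pass to subsequences freely. Implied constants are uniform along the
sequence, but may depend on $\eps$ and on the order of the Taylor
coefficients concerned.

Put $k=\ell(\lambda)$. Proposition \ref{algebraic} b) applies for large
$n$. So $W$ is irreducible, and after exchanging $V$ and $W$ if necessary,
\[ \fg=\so_{2m}\oplus\fg',\qquad V=V_\mu\otimes U,\qquad
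W=V_{\mu'}\otimes U'. \]
Here $\mu_m>0$, the module $U'$ is obtained from $U$ by flips, and
$2^{m+5}>n/k\geq n^\eps$. Also $n\geq2^{m-1}$. Thus $m\to\infty$ and
$\log n\asymp m$. Weyl's dimension formula gives
$n\geq(a_1/2m)^{m-1}$, so $a_1=O(m)$. We shall reach a contradiction by
showing that $a=a^0$ and $\dim U=1$.

\smallskip
\emph{Step 1: the rows of $\lambda$ are short.}
We use the notation of Lemma \ref{bounds}, and claim that
\begin{equation}\label{short}
w\leq e^{-cm}\quad\text{for some fixed }c>0.
\end{equation}
By Lemma \ref{line}, the difference of the characters of $V$ and $W$ at
$\exp(tX_0)$ vanishes to order exactly $m$ at $t=0$. So
$\kappa_m(\lambda)=0$, by \eqref{leading}.

For large $m$ we have $3m^2u\leq e^{-\eps m/2}$. Insert the bound of Lemma
\ref{bounds} i) into \eqref{kappa}. The negative terms have total absolute
value at most
\[ 2k\sum_{r\leq m}r^m(3m^2u)^r\leq e^{C_1m} \]
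for a constant $C_1$, because $\log k=O(m)$ and $\log r-\eps r/2$ is
bounded above. Fix an integer $r>e^{C_1+1}$. Since $S(m,r)\geq r^{m-r}$,
either $\xi_1<2r^2u$ or $\frac12r^{m-r}\xi_1^r\leq e^{C_1m}$. In both cases
$\xi_1$ is exponentially small in $m$. This proves \eqref{short}.

\smallskip
\emph{Step 2: Taylor coefficients.}
Write $\log A=vt^2+\cdots$ and $\log E=\eta vt^2+\cdots$. Then
\[ (1-\eta)v=\frac{|a|^2}8,\qquad
\eta v=\frac{m-1}{12}\bigl(|a|^2-|a^0|^2\bigr). \]
So $0\leq\eta<1$, $96v\in\Z$ and $m^3\ll v\ll m^4$. If $a\neq a^0$, then
$a_1\geq a_1^0+\frac12$, and hence
\begin{equation}\label{gap}
\eta\gg1/m\qquad(a\neq a^0).
\end{equation}
Put $z=vt^2$. For $i\geq2$, the coefficient of $t^{2i}$ in each of $\log C$,
$\log E$ and $\log(\pi/t^m)$ is $O(a_1^{2i-2})$ times its coefficient of
$t^2$. For $E$ this uses $a_j\pm a_{j'}\geq a^0_j\pm a^0_{j'}>0$ for
$j<j'$. As $a_1^2/v=O(1/m)$, the coefficient of $z^i$ is $O(m^{1-i})$ in
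all three series, and $O(\eta m^{1-i})$ in $\log E$. The coefficients of
$z$ are $1-\eta$, $\eta$ and $-\frac23(1-\eta)$ respectively.

We may assume that $\dim U>1$ either always or never. In the first case,
choose $X_1$ in the Cartan subalgebra of $[\fg',\fg']$ with
$\Tr_UX_1^2=2\dim U$, and put $y=s^2$ for a new variable $s$. In the second
case put $X_1=0$ and $y=0$. By Lemma \ref{moments}, the normalized
characters of $U$ and $U'$ at $\exp(sX_1)$ are both $1+y$ modulo $s^3$.

For $j\geq2$, and a finite sequence $e=(e_2,e_3,\dots)$ of non-negative
integers, define
\[ B_j=\frac{A(jt)}{A(t)^j}\bigl(1+(j^2-j)y\bigr),\qquad
P_j=\frac{\pi(jt)}{j^m\pi(t)},\qquad B^e=\prod_iB_i^{e_i}. \]
These are power series in $z$ and $y$, taken modulo $y^2$. If $e_j\geq1$,
put $g_{j,e}=P_jB^e$. With $\nu_e=\sum e_i(i^2-i)$, we have
\begin{equation}\label{gauss}
\begin{split}
g_{j,e}&=(1+\nu_ey)\exp\Bigl(\omega_{j,e}z+\sum_{i\geq2}O(m^{1-i})z^i\Bigr),\\
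\omega_{j,e}&=\nu_e-\tfrac23(1-\eta)(j^2-1),
\end{split}
\end{equation}
for fixed $j,e$. If $\sum ie_i\leq r$, the coefficient of $z^i$ in
$\log g_{j,e}$ and in $\log B^e$ is $O(r^{2i})$, uniformly in $r$. So for
fixed $M$, all coefficients of $g_{j,e}$ and $B^e$ modulo $z^M$ are
$O(r^{2M})$.

Let $*$ denote the index with $g_*=P_2B_2$. Every other index has
$\omega_{j,e}\geq2/3$. Indeed, $\omega_{j,e}\geq(j-1)(j-2)/3$ for
$j\geq3$, and if $j=2$ then $\nu_e\geq4$. On the other hand
$\omega_*=2\eta$, and since $P_2=C(t)^2/C(2t)$,
\begin{equation}\label{star}
g_*=(1+2y)\,E(2t)/E(t)^2 .
\end{equation}

\smallskip
\emph{Step 3: a linear relation.}
We claim that there are a fixed finite set $I$ of indices containing $*$,
a fixed $c'>0$, and real numbers $b_\iota$ varying along the sequence, such
that for every fixed $M$,
\begin{equation}\label{relation}
1+\sum_{\iota\in I}b_\iota g_\iota=O(e^{-c'm})\pmod{z^M,\,y^2}.
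\end{equation}
Here and below, estimates for series are meant coefficientwise.

Work modulo $(t^{2m},s^3)$, so that $\pi^2=0$. The normalized characters of
$V$ and $W$ at $\exp(tX_0+sX_1)$ are $\psi^\pm=A(1+y)(1\pm\pi)$. Write the
eigenvalues of this element as $\psi^\pm(1+x_i^\pm)$, for $1\leq i\leq n$.
The moments $Z_j^\pm=\frac1n\sum_i(1+x_i^\pm)^j$ are
\[ Z_0^\pm=Z_1^\pm=1,\qquad
Z_j^\pm=B_j\bigl(1\pm(j^mP_j-j)\pi\bigr)\quad(j\geq2). \]
In particular $\bar p_1(x^\pm)=0$. Take logarithms of the equal characters
of $S_\lambda V$ and $S_\lambda W$. Since $s_\lambda$ is homogeneous of
degree $N$, division by $N$ gives
\begin{equation}\label{logeq}
2\pi+\sum_\alpha\gamma_\alpha
\bigl(\bar p_\alpha(x^+)-\bar p_\alpha(x^-)\bigr)=0 .
\end{equation}
We need only sum over partitions with all parts at least $2$ and, as the
$x_i^\pm$ have no constant term, with $|\alpha|\leq2m+1$. For these, Lemma
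\ref{bounds} ii) gives $|\gamma_\alpha|\leq2\,r!\,w^{r/2}$, where
$r=|\alpha|$.

By the binomial theorem, $\bar p_\alpha(x^\pm)$ is a combination of
monomials $\prod(Z_j^\pm)^{e_j}$ with $\sum je_j\leq r$. Its coefficients
do not depend on the sign, and their absolute values add up to at most
$2^r$. The two values of such a monomial differ by
\begin{equation}\label{monomial}
2\pi\sum_{j:\,e_j\geq1}e_j\bigl(j^mg_{j,e}-jB^e\bigr).
\end{equation}
Divide \eqref{logeq} by $2\pi(t)$. The result holds modulo $(t^m,s^3)$, and
hence modulo $(z^M,y^2)$ for large $m$. There are at most $2^r$ partitions
of $r$, so those of size $r$ contribute
\[ O\bigl(4^r\,r!\,e^{-cmr/2}\,r^{m+2M+1}\bigr). \]
Choose $J\geq2$, depending only on $c$, such that $\log r\leq cr/4$ for
$r>J$. Since $r!\leq(2m+1)^r$, the total contribution of $r>J$ is
$O(e^{-cm/4})$. For $r\leq J$, the terms $jB^e$ in \eqref{monomial}
contribute $O(w)$. What remains is \eqref{relation}, with $I$ the set of
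indices satisfying $\sum ie_i\leq J$.

\smallskip
\emph{Step 4: the coefficients can be taken of polynomial size.}
By a diagonal argument we may assume that, for each $M$, the rank of the
family $(g_\iota)_{\iota\in I}$ modulo $(z^M,y^2)$ is eventually constant
along the sequence. This eventual rank is non-decreasing in $M$ and at most
$|I|$. So it is constant for $M\geq M_0$, say.

Choose a subfamily which is a basis of the span modulo $z^{M_0}$. For fixed
$M\geq M_0$ and large $m$, it is also a basis of the span modulo $z^M$. We
may therefore rewrite \eqref{relation} using only this subfamily. Modulo
$z^{M_0}$, the coefficients of the $g_\iota$ are bounded rational numbers.
They have a common denominator of size $m^{O(1)}$, because $2a\in\Z^m$,
$96v\in\Z$ and $v=O(m^4)$. So a non-zero minor formed from them has
absolute value at least $m^{-O(1)}$. By \eqref{relation},
$\sum b_\iota g_\iota$ has bounded coefficients. Cramer's rule now gives,
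for large $m$,
\[ |b_\iota|\leq m^{C_0}, \]
where the integer $C_0$ depends on $I$ and $M_0$ but not on $M$.

\smallskip
\emph{Step 5: conclusion.}
Put $q=2C_0+4$ and fix $M\geq\max(M_0,\,q|I|+2)$. We may assume that $\eta$
converges. Let $I'=I$ if the limit is positive, and $I'=I\setminus\{*\}$
otherwise. The $\omega_\iota$ with $\iota\in I'$ are bounded, and bounded
away from zero. So the operator
\[ \mathcal D=\prod_{\iota\in I'}
\Bigl(1-\frac1{\omega_\iota}\frac{\partial}{\partial z}\Bigr)^q \]
has bounded coefficients, and $\mathcal D1=1$. By \eqref{gauss}, the
coefficient of $z^i$ in $e^{-\omega_\iota z}g_\iota$ is $O(m^{-i/2})$.
Since
\[ \Bigl(\frac\partial{\partial z}-\omega_\iota\Bigr)^qg_\iota
=e^{\omega_\iota z}\frac{\partial^q}{\partial z^q}
\bigl(e^{-\omega_\iota z}g_\iota\bigr), \]
we get $\mathcal Dg_\iota=O(m^{-q/2})$ modulo $z^2$ for $\iota\in I'$.

Apply $\mathcal D$ to \eqref{relation}. If $I'=I$ we obtain $1=O(m^{-2})$,
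which is absurd. So $\eta\to0$, and
\begin{equation}\label{last}
1+b_*\mathcal Dg_*=O(m^{-2})\pmod{z^2,\,y^2}.
\end{equation}
By Step 2, $E(2t)/E(t)^2=1+2\eta z+\sum_{i\geq2}O(\eta^2+\eta/m)z^i$. Thus
\eqref{star} gives
\[ \mathcal Dg_*=(1+2y)\bigl(1+O(\eta)+(2+o(1))\eta z\bigr)
\pmod{z^2,\,y^2}. \]
The constant term of \eqref{last} shows that $b_*\to-1$. If $\dim U>1$, the
coefficient of $y$ shows that $b_*\to0$. Hence $\dim U=1$. The coefficient
of $z$ shows that $\eta=O(m^{-2})$, so $a=a^0$ by \eqref{gap}. Thus $(V,W)$
is a half-spin pair, a contradiction.
\end{proof}

\subsection{The recovery theorem}
We can now collect the results for Schur functors.

\begin{theorem}\label{main}
For every $\eps>0$ there is $n_0(\eps)$ such that the following holds for
$n\geq n_0(\eps)$. Let $R=S_\lambda$, where $\lambda\neq0$ has at most
$n^{1-\eps}$ rows. Let $\rho_1,\rho_2:G_K\to GL_n(F)$ be as in the
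introduction, with $\rho_1$ strongly irreducible, and assume {\bf DH}. Then
exactly one of the following holds.

{\rm a)} $\rho_2\simeq\rho_1\otimes\chi$ for a character $\chi:G_K\to F^*$
of finite order.

{\rm b)} $\lambda$ is $(1,1)$ or $(2,1,1)$, $n$ is a power of $2$, and the
pair attached to $(\rho_1,\rho_2)$ is a half-spin pair.
\end{theorem}

\begin{proof}
Let $(V,W)$ be the attached pair. Then $V$ is irreducible, and
$S_\lambda V\simeq S_\lambda W$ by Theorem \ref{smo} i). If $V\simeq W$, we
get a) from Theorem \ref{smo} ii). Otherwise a) fails, and $(V,W)$ is a
half-spin pair by Proposition \ref{typeD}. We may assume
$n^{1-\eps}\leq n/16$, and Proposition \ref{spin} then gives b).
\end{proof}

\begin{example}
Case b) arises, with $T$ of density one, from any continuous, finitely
ramified homomorphism from $G_K$ to the split group $Spin_{2m}(F)$ with
Zariski dense image.

The exponent $1-\eps$ cannot be replaced by $1$. If $n\geq4$ is even and
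$H_1=SL_n$, then $\rho_1$ and its dual have isomorphic $\Lambda^{n/2}$, but
they are not twists of each other.

A lower bound on $n$ is also needed in Propositions \ref{algebraic} and
\ref{typeD}. The two $27$-dimensional irreducible representations of $E_6$
have isomorphic exterior cubes. Further, embed $\so_9$ in $\so_{16}$ by its
spin representation. One half-spin representation of $\so_{16}$ remains
irreducible, and the other splits into pieces of dimensions $44$ and $84$.
So in dimension $128$ the exterior square does not detect irreducibility.
\end{example}

\section{Applications to modular forms and abelian varieties}

For representations built from modular forms, the simple factors of the
envelope have rank one, and the bound on the number of rows is linear.

\begin{corollary}
Let $f_1,\dots,f_r$ be non-CM newforms of weight at least two whose
$l$-adic representations $\rho_{f_i}$ are pairwise not twists of each
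other. Let $\rho_1=\bigotimes_i\mathrm{Sym}^{k_i}\rho_{f_i}$ with all
$k_i\geq1$, and let $n$ be its dimension. Let $R$ be a polynomial
representation of $GL_n$ with at most $n/512$ rows, and let
$\rho_2:G_\Q\to GL_n(F)$ be as in the introduction. If $ud(T)>0$, then
$\rho_2$ is the twist of $\rho_1$ by a Dirichlet character.
\end{corollary}

\begin{proof}
Each $\rho_{f_i}$ has Zariski dense image in $GL_2$ \cite{Ri}. By Goursat's
lemma the projective image of $\rho_1$ is dense in $PGL_2^r$. As
$\det\rho_1$ has infinite order, $H_1$ contains the scalars. So $H_1$ is
connected, acts absolutely irreducibly, and has simple factors of type
$A_1$. Apply Theorem \ref{general} a) with $b=1$ and $h=2$.
\end{proof}

\begin{corollary}
Let $A,B$ be abelian varieties of dimension $g$ over a number field $K$,
with $2g\geq n_0(\eps)$ and $\mathrm{End}(A_{\bar K})=\Z$. Let
$\lambda\neq0$ have at most $(2g)^{1-\eps}$ rows. If $g$ is a power of $2$,
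assume that $\lambda$ is neither $(1,1)$ nor $(2,1,1)$. If the rational
$l$-adic Tate modules of $A$ and $B$ satisfy {\bf DH} for $R=S_\lambda$,
then $B$ is isogenous over $K$ to $A$ or to a quadratic twist of $A$.
\end{corollary}

\begin{proof}
By Faltings' semisimplicity and isogeny theorems \cite{Fa}, the Tate module
$\rho_A$ is strongly irreducible. Theorem \ref{main} gives
$\rho_B\simeq\rho_A\otimes\chi$ with $\chi$ of finite order. By \cite{Fa}
again, $\mathrm{Hom}(A_{\bar K},B_{\bar K})$ is free of rank one, and $G_K$
acts on it through $\chi$. So $\chi^2=1$, and $B$ is isogenous to the twist
of $A$ by $\chi$.
\end{proof}

\end{document}
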